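\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Media with a double light cone and an arbitrary skewon part]{Electromagnetic media with a double light cone and an arbitrary skewon part}
\author{Claude}
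\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear electromagnetic medium with pointwise response on a $4$-manifold has $36$ parameters at each point. Dahl determined when its Fresnel surface consists of two distinct Lorentz null cones, assuming that the medium is invertible and skewon-free. We solve this problem with no assumption on the medium. Every medium with a double light cone is either a generalised $Q$-medium plus an axion term, or a special decomposable medium in the sense of Lindell, Bergamin and Favaro. We also characterise these media by a quadratic equation and by a condition on polarisations. In contrast with the skewon-free case, every pair of Lorentz cones occurs. The same method gives all media with a single light cone. Finally, we confirm Dahl's suggestion that the Fresnel polynomial of an algebraically decomposable medium always factorises. No computer algebra is used.
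\end{abstract}

\maketitle

\section{Introduction}

In pre-metric electrodynamics, a medium on a $4$-manifold $N$ is a pointwise linear map $\kappa$ on $2$-forms. The covectors along which it admits plane waves form a quartic cone in each cotangent space, the \emph{Fresnel surface} \cite{HO}. Of the $36$ parameters in $\kappa$, there are $15$ that make up the \emph{skewon part}, which is associated with dissipation. A basic problem is to find the media whose Fresnel surface is one Lorentz null cone, as in vacuum, or two, as in a uniaxial crystal.

For skewon-free media both questions have been answered. Favaro and Bergamin \cite{FB} treated one cone; see also \cite{D1}. Dahl found coordinate expressions for the invertible media with two cones \cite{D2}. He then obtained a tensorial characterisation and a representation formula \cite{D3}, which we recall as Theorem \ref{thm:Dahl}. His proofs apply computer algebra to the normal forms of Schuller, Witte and Wohlfarth \cite{SWW}, which require the skewon part to vanish.

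When a skewon part is present, the results known to us are examples and sufficient conditions. Obukhov and Hehl \cite{OH} and Itin \cite{I2} found skewon perturbations of vacuum with two cones. Ni \cite{Ni} studied media with one cone that are built from a non-symmetric metric. The largest known families with a factorising Fresnel polynomial come from the generalised $Q$-media of Lindell and Wall\'en \cite{LW} and the decomposable media of Lindell, Bergamin and Favaro \cite{LBF}. The latter authors found a quadratic equation for $\kappa$, equation \eqref{eq:dec} below, that forces a TE/TM-type splitting of plane waves. They left open whether the equation is necessary for the splitting. Dahl suggested, on the basis of computer experiments, that the equation always makes the Fresnel polynomial factorise \cite[Section 4.3]{D3}.

Our main result is Theorem \ref{thm:main}, which removes both hypotheses from Dahl's theorem. It shows that a double light cone always forces equation \eqref{eq:dec}, and that two of the families in \cite{LBF} contain every medium with a double light cone. It also answers the question from \cite{LBF} affirmatively when the Fresnel surface contains no plane and has four distinct phase velocities along some axis. Proposition \ref{prop:unique} shows that the quadratic equation is unique and can be chosen smoothly near each point. Theorem \ref{thm:pairs} shows that the two cones can be prescribed arbitrarily. Along the way we prove Dahl's suggestion (Theorem \ref{thm:factor}) and determine all media with one light cone (Corollary \ref{cor:single}).

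The two families and their Fresnel polynomials are due to \cite{LW,LBF}. What is new is that there are no other media with a double light cone, and the argument for this is in Section \ref{sec:cone}. The ring of real polynomials on a Lorentz cone has unique factorisation. As a result, the field strength of a plane wave on the cone can be taken to be $\xi\wedge P\xi$ for a fixed $4\times4$ matrix $P$, and its excitation is then $\xi\wedge R\xi$ for another matrix $R$. We prove that $P$ and $R$ commute, and deduce equation \eqref{eq:dec} from this.

\section{Preliminaries}

\subsection{Medium tensors at a point}
Fix $p\in N$ and coordinates around $p$. Let $V=T_p^\ast N\cong\R^4$ and $W=\Lambda^2V$. A \emph{medium} is a linear map $\kappa\colon W\to W$. \emph{Lines}, \emph{planes} and \emph{hyperplanes} are linear subspaces of dimension $1$, dimension $2$ and codimension $1$.

The coordinate volume form $\mathrm{vol}$ defines a determinant $[a,b,c,d]$ on $V$. It also defines a symmetric form of signature $(3,3)$ on $W$ by $u\wedge v=\ip uv\,\mathrm{vol}$. We use this form to identify bivectors with elements of $W$, and we write $\overline\kappa$ for the adjoint of $\kappa$. The skewon part of $\kappa$ is $(\kappa-\overline\kappa)/2$, and multiples of $\Id$ are \emph{axion terms}. A change of coordinates rescales $\ip\cdot\cdot$ and, for a twisted medium tensor, may change the sign of $\kappa$. Neither affects the conditions in our theorems.

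A non-zero $u\in W$ is \emph{simple}, that is, of the form $a\wedge b$, exactly when $\ip uu=0$. Its plane is then $[u]=\{\xi:\xi\wedge u=0\}$. Two simple forms are orthogonal exactly when their planes share a line. The maximal totally isotropic subspaces of $W$ are the spaces $\eta\wedge V$ with $\eta\ne0$ and $\Lambda^2U$ with $U\subset V$ a hyperplane.

For $A,B\in W$, a linear map $S\colon V\to V$ and a bilinear form $Q$ on $V$, not necessarily symmetric, define maps on $W$ by
\begin{gather*}
(A\otimes B)u=\ip Bu A,\qquad \Lambda^2S(a\wedge b)=Sa\wedge Sb,\qquad
\sigma_S(a\wedge b)=Sa\wedge b+a\wedge Sb,\\
\ip{a\wedge a'}{\ast_Q(b\wedge b')}=Q(a,b)Q(a',b')-Q(a,b')Q(a',b).
\end{gather*}
If $Q$ is a metric, $\ast_Q$ is a non-zero multiple of its Hodge star operator. The map $S\mapsto\sigma_S$ is injective and $\sigma_S+\overline{\sigma_S}=(\operatorname{trace}S)\Id$. By counting dimensions, the $\sigma_S$ are precisely the sums of a skewon and an axion term.

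We need the classical description of the similitudes of $W$; see \cite[Chapter IV]{Dieu} or \cite[Appendix]{LBF}. If $\overline LL=\Delta\Id$ with $\Delta\neq0$, then either
\begin{equation}\label{eq:sim}
L=\pm\Lambda^2S\ \text{ and }\ \det L=\Delta^3,\qquad\text{or}\qquad
L=\pm\ast_Q\ \text{ and }\ \det L=-\Delta^3,
\end{equation}
with $S$ or $Q$ invertible. Conversely, these maps satisfy $\overline LL=\Delta\Id$ with $\Delta=\det S$ and $\Delta=\det Q$, respectively.

\subsection{The Fresnel surface}
For $\xi\neq0$, the amplitudes of plane waves with wave covector $\xi$ form the space
\[
\cW_\xi(\kappa)=\{u\in W:\ \xi\wedge u=0,\ \xi\wedge\kappa u=0\}.
\]
Let $D_\xi(a,b)=\ip{\xi\wedge a}{\kappa(\xi\wedge b)}$. This bilinear form descends to $V/\R\xi$, and $\dim\cW_\xi(\kappa)=3-\rank D_\xi$. Define $\cG$ by
\begin{equation}\label{eq:G}
\det\big(D_\xi(a_i,b_j)\big)_{i,j=1}^3=\cG(\xi)\,[\xi,a_1,a_2,a_3]\,[\xi,b_1,b_2,b_3].
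\end{equation}
Each $\xi_i^2\cG(\xi)$ is a form of degree $6$, so $\cG$ is a quartic form. Up to a non-zero constant it is the usual \emph{Fresnel polynomial} \cite{HO,I1}. The Fresnel surface is $F(\kappa)=\{\xi\in V:\cG(\xi)=0\}$. Replacing $\kappa$ by $\overline\kappa$ transposes $D_\xi$ and leaves $\cG$ unchanged. By \eqref{eq:G}, the order of vanishing of $\cG$ at $\xi\ne0$ is at least $\dim\cW_\xi(\kappa)$.

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item $D_\xi=0$ for all $\xi$ if and only if $\kappa$ is an axion term.
\item Let $\xi\neq0$. If $\rank D_\xi\le1$, then $\ast_{D_\xi}=0$. If $\rank D_\xi=2$, then $\ast_{D_\xi}=k'\otimes k$, where $k$ spans $\cW_\xi(\kappa)$ and $k'$ spans $\cW_\xi(\overline\kappa)$. If $\rank D_\xi=3$, the kernel and the image of $\ast_{D_\xi}$ both equal $\xi\wedge V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is in \cite{D1}. For a direct proof, note that $D=0$ means that $\xi\wedge\kappa u=0$ whenever $u$ is simple and $\xi\in[u]$. That is, every simple form is an eigenvector. Applying this to $e_i\wedge e_j$ and $e_i\wedge(e_j+e_l)$ for a basis $(e_i)$ shows that $\kappa$ is scalar.

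The entries of $\ast_{D_\xi}$ are, up to sign, the $2\times2$ minors of $D_\xi$, which gives the first claim in (ii). In rank $2$, write $D_\xi(a,b)=x_1(a)y_1(b)+x_2(a)y_2(b)$. Then $\ip u{\ast_{D_\xi}v}=(x_1\wedge x_2)(u)\,(y_1\wedge y_2)(v)$. The functional $y_1\wedge y_2$ equals $\ip k\cdot$ for a simple $k$ whose plane is the right null space of $D_\xi$. This plane contains $\xi$, so $k$ spans $\cW_\xi(\kappa)$. The same argument applies to $k'$. In rank $3$, the map $\ast_{D_\xi}$ has rank $3$, and both it and its adjoint vanish on $\xi\wedge V=(\xi\wedge V)^\perp$.
\end{proof}

\subsection{Polynomials on a light cone}
A quadratic form $g$ on $V$ is \emph{Lorentzian} if $\det g<0$. Its light cone is $N(g)=\{\xi:g(\xi)=0\}$. An indefinite form is Lorentzian exactly when it vanishes on no plane. We say that $\kappa$ has a \emph{double light cone} if $F(\kappa)$ is the union of two distinct light cones.

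\begin{lemma}\label{lem:O}
Let $g$ be Lorentzian and let $\cO=\R[\xi]/(g)$.
\begin{enumerate}
\item A polynomial vanishes on $N(g)$ if and only if it is zero in $\cO$.
\item $\cO$ is a unique factorisation domain. A matrix over $\cO$ of rank one, whose entries are homogeneous of degree $d$, equals $xy^T$ for homogeneous vectors $x,y$ over $\cO$ with $\deg x+\deg y=d$.
\item Let $u\colon V\to W$ be a homogeneous polynomial of degree $d$ with $\xi\wedge u(\xi)=0$ on $N(g)$. If $d\le1$, then $\xi\wedge u(\xi)=0$ on $V$. If $d=2$, then $u(\xi)=\xi\wedge P\xi+g(\xi)\omega$ for a matrix $P$ and some $\omega\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\pm g=\xi_0^2-|x|^2$, where $x=(\xi_1,\xi_2,\xi_3)$. The remainder after division by $g$ is $a(x)\xi_0+b(x)$. If it vanishes for $\xi_0=\pm|x|$, it is zero.

(ii) Take instead $\pm g=\xi_0\xi_1-\xi_2^2-\xi_3^2$. Since $\xi_2^2+\xi_3^2$ is irreducible over $\R$, the element $\xi_0$ is prime in the Noetherian domain $\cO$. The localisation $\cO[\xi_0^{-1}]=\R[\xi_0^{\pm1},\xi_2,\xi_3]$ has unique factorisation. By Nagata's criterion \cite[Lemma 19.20]{Eis}, so does $\cO$. Now let $y^T$ be a non-zero row of the matrix, divided by the greatest common divisor of its entries. Every row is a multiple of $y^T$ over the quotient field, and the multiplier lies in $\cO$ because the entries of $y$ have no common factor. Homogeneity follows since divisors of non-zero homogeneous elements are homogeneous.

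(iii) By (i), $\xi\wedge u=gw$ for a polynomial $w$, and then $\xi\wedge w=0$. If $d\le1$, then $w$ is constant and hence zero. For $d=2$ we use exactness of the Koszul complex \cite[Chapter 17]{Eis}: a polynomial map $v\colon V\to\Lambda^jV$, $1\le j\le3$, with $\xi\wedge v=0$ is of the form $\xi\wedge v'$ with $v'$ polynomial. This gives first $w=\xi\wedge\omega$ and then $u-g\omega=\xi\wedge P\xi$.
\end{proof}

\subsection{Two lemmas on matrices}
Let $\Sigma$ be the space of real symmetric $4\times4$ matrices. Identify $W$ with the antisymmetric matrices by $a\wedge b=ab^T-ba^T$. For a real $4\times4$ matrix $P$, define
\[
\varphi_P\colon\Sigma\to W,\qquad \varphi_P(X)=XP^T-PX,
\]
so that $\varphi_P(\xi\xi^T)=\xi\wedge P\xi$. Recall that $P$ is \emph{cyclic} if its minimal polynomial has degree $4$, or equivalently, if all its complex eigenspaces have dimension one.

\begin{lemma}\label{lem:ker}
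The kernel of $\varphi_P$ contains an invertible matrix. Its dimension is $4$ if $P$ is cyclic and at least $5$ otherwise. It is $5$ if the minimal polynomial of $P$ has degree $3$.
\end{lemma}

\begin{proof}
By \cite{TZ} there is an invertible symmetric $X_0$ with $PX_0=X_0P^T$. The solutions $Y$ of $PY=YP^T$ are the matrices for which $YX_0^{-1}$ commutes with $P$. By Frobenius' formula \cite[Chapter VIII]{Gant}, they form a space of dimension $c=\sum_i(2i-1)d_i$, where $d_1\ge d_2\ge\cdots$ are the degrees of the invariant factors of $P$. This space is the direct sum of $\ker\varphi_P$ and the space of antisymmetric solutions. Let $m$ be the dimension of the latter.

Under the trace pairing, the annihilator of the image of $\varphi_P$ consists of the antisymmetric $C$ with $P^TC=CP$. The map $C\mapsto X_0CX_0$ shows that it has dimension $m$. Hence $\dim\ker\varphi_P=4+m$ and $c=4+2m$. Finally, $c=4$ if $d_1=4$, $c=6$ if $d_1=3$, and $c>6$ otherwise.
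\end{proof}

\begin{lemma}\label{lem:comm}
If $PR=RP$, then the quadratic forms $\ip{\varphi_PX}{\varphi_PX}$, $\ip{\varphi_PX}{\varphi_RX}$ and $\ip{\varphi_RX}{\varphi_RX}$ on $\Sigma$ are linearly dependent.
\end{lemma}

\begin{proof}
Dependence may be checked over $\C$. It is a closed condition on $(P,R)$, invariant under simultaneous conjugation. Every commuting pair of complex matrices is a limit of simultaneously diagonalisable pairs \cite{MT}, so we may assume that $P$ and $R$ are diagonal. For a diagonal $T$ we have $(\varphi_TX)_{ij}=(T_{jj}-T_{ii})X_{ij}$, whence
\[
\ip{\varphi_TX}{\varphi_TX}=c_1X_{01}X_{23}+c_2X_{02}X_{13}+c_3X_{03}X_{12}.
\]
Taking $X=\xi\xi^T$ with $\xi=(1,1,1,1)^T$ gives $c_1+c_2+c_3=0$. Thus the forms for $T=P$, $R$ and $P+R$ lie in a space of dimension two.
\end{proof}

\section{Known media with a double light cone}

\subsection{Skewon-free media}
In our notation, the main theorem of \cite{D3} reads as follows. We state it for comparison and do not use it.

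\begin{theorem}[Dahl]\label{thm:Dahl}
For an invertible $\kappa$ with $\overline\kappa=\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ has a double light cone.
\item $F(\kappa)$ contains no plane, and $(\kappa+\mu\Id)^2=-\lambda\Id+A\otimes B+B\otimes A$ for some $\mu\in\R$, $\lambda>0$ and $A,B\ne0$.
\item $\kappa=C_1\ast_g+\rho A\otimes A+C_2\Id$ with $g$ Lorentzian and $C_1,\rho,A\neq0$, and $\det\kappa$ avoids one explicit value depending on these data.
\end{enumerate}
\end{theorem}

\subsection{Two classes that allow a skewon part}
For $A\in W$, let $A_\xi$ be the functional $a\mapsto\ip A{\xi\wedge a}$. For an invertible bilinear form $Q$, let $Q^{-1}A_\xi$ be the vector $b$ with $Q(\cdot,b)=A_\xi$.

\begin{definition}\label{def:classes}
A medium is of \emph{class $Q$} if
\begin{equation}\label{eq:Q}
\kappa=\varepsilon\ast_Q+A\otimes B+c\Id,
\end{equation}
where $\varepsilon=\pm1$, $Q$ is an invertible bilinear form, $A,B\in W$ and $c\in\R$. The associated quadratic forms are
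\[
g_+(\xi)=Q(\xi,\xi),\qquad g_-(\xi)=\varepsilon Q(\xi,\xi)+B_\xi(Q^{-1}A_\xi).
\]
A medium is of \emph{class $S$} if
\begin{equation}\label{eq:S}
\kappa=\sigma_S+A\otimes B,
\end{equation}
where $S\colon V\to V$ is linear and $A,B\in W$. The associated quadratic forms are
\[
g_+(\xi)=\ip A{\xi\wedge S\xi},\qquad g_-(\xi)=\ip B{\xi\wedge S\xi}.
\]
\end{definition}

In \cite{LBF} these classes are called QDCM and SDCM (special decomposable media). The next formulas are from \cite{LW,LBF}. We include a proof to fix the conventions.

\begin{proposition}\label{prop:fresnel}
In class $Q$ we have $\cG=(\det Q)\,g_+g_-$. In class $S$ we have $\cG=g_+g_-$. For $\kappa=\pm\Lambda^2S$ we have $\cG=0$.
\end{proposition}

\begin{proof}
In class $Q$, suppose that $q=Q(\xi,\xi)\ne0$. Choose bases $(a_i)$ of $\ker Q(\cdot,\xi)$ and $(b_j)$ of $\ker Q(\xi,\cdot)$ with $Q(a_i,b_j)=\delta_{ij}$. Then $q=\det Q\,[\xi,a_1,a_2,a_3][\xi,b_1,b_2,b_3]$ and $Q^{-1}A_\xi=\sum_iA_\xi(a_i)b_i$. The matrix $D_\xi(a_i,b_j)=\varepsilon q\delta_{ij}+A_\xi(a_i)B_\xi(b_j)$ therefore has determinant $q^2g_-(\xi)$. This gives the formula when $q\neq0$, and the general case follows by continuity in $(Q,\xi)$.

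In class $S$ we have $D_\xi(a,b)=[\xi,a,S\xi,b]+A_\xi(a)B_\xi(b)$. If $\xi\wedge S\xi=0$, both sides of the formula vanish. Otherwise take $a_1=S\xi$ and $a_2,a_3$ with $[\xi,a_1,a_2,a_3]=1$, and let $b_i=a_i$. The first term of $D_\xi$ then has only the entries $-1$ and $1$, in positions $(2,3)$ and $(3,2)$. Hence the determinant is $A_\xi(a_1)B_\xi(a_1)$.

For $\kappa=\pm\Lambda^2S$, the form $D_\xi(a,b)=\pm[\xi,a,S\xi,Sb]$ has rank at most $2$.
\end{proof}

\section{Decomposable media}

\subsection{Two notions of decomposability}
The following notions come from \cite{LBF}, with the terminology of \cite{D3}.

\begin{definition}
A medium $\kappa$ is \emph{decomposable} if there are non-zero $A,B\in W$ such that $\ip Au\ip Bu=0$ for all $\xi\neq0$ and $u\in\cW_\xi(\kappa)$. It is \emph{algebraically decomposable} if
\begin{equation}\label{eq:dec}
\alpha\Id+\beta(\kappa+\overline\kappa)+\gamma\overline\kappa\kappa=A\otimes B+B\otimes A
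\end{equation}
for some $A,B\in W$ and real $\alpha,\beta,\gamma$ with $(\beta,\gamma)\neq(0,0)$.
\end{definition}

Equation \eqref{eq:dec} says that the quadratic form
\begin{equation}\label{eq:Phi}
\Phi(u)=\alpha\ip uu+2\beta\ip u{\kappa u}+\gamma\ip{\kappa u}{\kappa u}
\end{equation}
equals $2\ip Au\ip Bu$. Since $\ip uu$ vanishes on no hyperplane, $\kappa$ is algebraically decomposable if and only if $\Phi$ vanishes on a hyperplane of $W$ for some $(\alpha,\beta,\gamma)\neq0$. In class $Q$ this happens on $B^\perp$ with $\gamma=1$, and in class $S$ it happens on $B^\perp$ with $\gamma=0$.

The form $\Phi$ vanishes on every $\cW_\xi(\kappa)$. So, as observed in \cite{LBF}, equation \eqref{eq:dec} with $A,B\neq0$ implies that $\kappa$ is decomposable.

\subsection{Factorisation of the Fresnel polynomial}
Part (i) of the next theorem was shown in \cite{LBF} for $\gamma=0$, and for $\gamma\neq0$ when an auxiliary nonlinear equation has a solution. The remaining case of (i), and part (ii), were suggested by the experiments in \cite[Section 4.3]{D3}. We replace the auxiliary equation by Witt's theorem \cite[Chapter I]{Dieu}: given two isometric non-degenerate quadratic spaces, an injective form-preserving map from a subspace of the first into the second extends to an isometry.

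\begin{theorem}\label{thm:factor}
Suppose $\kappa$ satisfies \eqref{eq:dec} with $(\beta,\gamma)\neq(0,0)$, and let $\Delta=\beta^2-\alpha\gamma$.
\begin{enumerate}
\item If $\Delta\neq0$, then $\cG$ is a product of two real quadratic forms.
\item If $\Delta=0$, then $\cG$ is divisible by a real linear form.
\item If $F(\kappa)$ contains no plane, then $\kappa$ is of class $S$ when $\gamma=0$ and of class $Q$ when $\gamma\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma=0$, scale so that $\beta=1$. Then $\kappa-A\otimes B+\frac\alpha2\Id$ is skew-adjoint, so $\kappa$ is of class $S$ and Proposition \ref{prop:fresnel} applies.

Otherwise scale so that $\gamma=1$. The medium $K=\kappa+\beta\Id$ has the same $D_\xi$ as $\kappa$. We may assume $A\neq0$, by taking $B=0$ if the right side of \eqref{eq:dec} vanishes. On the hyperplane $H=A^\perp$ we have
\begin{equation}\label{eq:H}
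\ip{Ku}{Kv}=\Delta\ip uv,\qquad u,v\in H.
\end{equation}

\textbf{Case 1: $\Delta=0$.} Here $K(H)$ is totally isotropic. So for some $E\in W$, the image of $K$ lies in $\Lambda^2U+\R E$ or in $\eta\wedge V+\R E$. In the first case, for $\xi\in U$ the space $\xi\wedge K(W)\subset\Lambda^3U+\R\,\xi\wedge E$ has dimension at most $2$, so $U\subset F(\kappa)$. In the second case, $D_\xi(\eta,\cdot)=0$ whenever $\xi\wedge\eta\wedge E=0$. Thus $\cG(\xi)=0$ for such $\xi$ outside $\R\eta$, and by continuity for all such $\xi$. In both cases $F(\kappa)$ contains a hyperplane. This proves (ii) and excludes Case 1 in (iii).

\textbf{Case 2: $\Delta\neq0$ and $K|_H$ is injective.} The forms $\Delta\ip\cdot\cdot$ and $\ip\cdot\cdot$ both have signature $(3,3)$. By Witt's theorem, $K|_H$ extends to a map $L$ with $\overline LL=\Delta\Id$. Hence $K=L+E\otimes A$ for some $E\in W$.

If $\ip AA\neq0$, composing $L$ with the reflection in $H$ changes the sign of $\det L$ without changing $L|_H$. By \eqref{eq:sim} we can therefore take $L=\pm\ast_Q$, and $\kappa$ is of class $Q$.

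If $\ip AA=0$, approximate $A$ in $L+E\otimes A$ by non-simple forms. This shows that $\kappa$ is a limit of media of class $Q$. The products of two real quadratic forms form a closed set, as one sees by normalising the factors. So (i) follows from Proposition \ref{prop:fresnel}. For (iii) we must exclude $L=\pm\Lambda^2S$. In that case the term $E\otimes A$ does not contribute to $D_\xi$ for $\xi\in[A]$, and Proposition \ref{prop:fresnel} gives $[A]\subset F(\kappa)$.

\textbf{Case 3: $\Delta\neq0$ and $K|_H$ is not injective.} By \eqref{eq:H}, the kernel of $K|_H$ lies in $H\cap H^\perp$. Hence $A$ is simple and $KA=0$. Then $[A]\subset F(\kappa)$, which excludes this case in (iii).

The space $K(H)$ has dimension $4$ and signature $(2,2)$, so $K(H)^\perp$ contains a simple form $n$. Choose $A'$ with $\ip A{A'}=1$, and let $K_t=K+t\,n\otimes A'$. Then $K_t$ satisfies \eqref{eq:H} and $K_tA=tn$. Thus $K_t|_H$ is injective for $t\ne0$. Applying Case 2 to $K_t$ and letting $t\to0$ proves (i).
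\end{proof}

\section{Media whose Fresnel surface contains a light cone}\label{sec:cone}

\begin{theorem}\label{thm:cone}
Suppose $F(\kappa)$ contains a light cone $N(g)$ and contains no plane.
\begin{enumerate}
\item If $\rank D_\xi\le1$ throughout $N(g)$, then $\kappa=\pm\ast_Q+c\Id$, where $Q$ is invertible and $Q(\xi,\xi)$ is a non-zero multiple of $g(\xi)$.
\item Otherwise $\ast_{D_\xi}=k'(\xi)\otimes k(\xi)$ on $N(g)$ for quadratic maps $k,k'\colon V\to W$ that are non-zero modulo $g$, and $k(\xi)\in\cW_\xi(\kappa)$ for non-zero $\xi\in N(g)$. The values of $k$ on $N(g)$ span a hyperplane $H_g\subset W$, and $\Phi$ vanishes on $H_g$ for some $(\alpha,\beta,\gamma)\neq0$.
\end{enumerate}
In both cases $\kappa$ is algebraically decomposable and is of class $Q$ or $S$.
\end{theorem}

\begin{proof}
The last statement follows from (i), (ii) and Theorem \ref{thm:factor}. Note that $\cG\neq0$, since $F(\kappa)$ contains no plane.

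(i) By Lemma \ref{lem:O} there is a constant bilinear form $Q$ such that
\[
D_\xi(a,b)=x_\xi(a)y_\xi(b)+g(\xi)Q(a,b).
\]
Here either $x=y=0$, or $x$ and $y$ are homogeneous in $\xi$, non-zero modulo $g$, and have degrees adding up to $2$. We have $Q\neq0$ because $\cG\neq0$. The identities $D_\xi(\cdot,\xi)=0$ and $D_\xi(\xi,\cdot)=0$ read
\[
y_\xi(\xi)\,x_\xi=-g(\xi)Q(\cdot,\xi),\qquad x_\xi(\xi)\,y_\xi=-g(\xi)Q(\xi,\cdot).
\]
So the polynomials $y_\xi(\xi)$ and $x_\xi(\xi)$ are non-zero and divisible by $g$. Their degrees add up to $4$. Hence they equal $sg$ and $tg$ for non-zero constants $s,t$. It follows that $x_\xi=-Q(\cdot,\xi)/s$, $y_\xi=-Q(\xi,\cdot)/t$ and $Q(\xi,\xi)=-st\,g(\xi)$. Therefore
\[
D_\xi(a,b)=-\frac1{st}\big(Q(\xi,\xi)Q(a,b)-Q(\xi,b)Q(a,\xi)\big).
\]
After rescaling $Q$, Lemma \ref{lem:D}(i) gives $\kappa=\varepsilon\ast_Q+c\Id$ with $\varepsilon=\pm1$. The formula $\cG=\varepsilon(\det Q)\,Q(\xi,\xi)^2$ extends by continuity to singular $Q$, so $Q$ is invertible.

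(ii) We proceed in three steps.

\textbf{Step 1: a quadratic family of plane waves.} By Lemmas \ref{lem:D} and \ref{lem:O}, the matrix $\ast_{D_\xi}$ has rank one over $\cO$. So it equals $k'\otimes k$ modulo $g$, where $k,k'$ are homogeneous polynomial maps with $\deg k+\deg k'=4$. At points of $N(g)$ where $\ast_{D_\xi}\neq0$, Lemma \ref{lem:D} gives
\begin{equation}\label{eq:kk}
\xi\wedge k=\xi\wedge\kappa k=0,\qquad \xi\wedge k'=\xi\wedge\overline\kappa k'=0.
\end{equation}
Multiplying by a non-zero entry of $\ast_{D_\xi}$, and using that $\cO$ is a domain, shows that \eqref{eq:kk} holds on all of $N(g)$.

If $\deg k\le1$, the first two equations hold on all of $V$ by Lemma \ref{lem:O}(iii), and so $\cG=0$. The same applies to $k'$. Hence both degrees equal $2$. By Lemma \ref{lem:O}(iii) we can change $k$ by a multiple of $g$ so that $k=\xi\wedge P\xi$. The same lemma, applied to $\kappa k$, gives a matrix $R$ and an $\omega\in W$ such that
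\begin{equation}\label{eq:key}
\kappa(\xi\wedge P\xi)=\xi\wedge R\xi+g(\xi)\,\omega,\qquad\xi\in V.
\end{equation}
Here $\omega\neq0$, since otherwise $\cG=0$.

Regard $g$ also as the linear functional on $\Sigma$ with $g(\xi\xi^T)=g(\xi)$. Then \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
\kappa\varphi_P(X)=\varphi_R(X)+g(X)\,\omega,\qquad X\in\Sigma.
\end{equation}
By Lemma \ref{lem:O}(i), the matrices $\xi\xi^T$ with $\xi\in N(g)$ span the $9$-dimensional space $\Sigma_0=\{X\in\Sigma:g(X)=0\}$. So the values of $k$ on $N(g)$ span $H_g=\varphi_P(\Sigma_0)$.

\textbf{Step 2: $PR=RP$ and $\dim H_g=5$.} Let $\cK=\ker\varphi_P$ and $Z=PR-RP$. If $X\in\cK$, then $PX$ is symmetric and belongs to $\cK$. Direct expansion gives $\varphi_R(PX)-P\varphi_R(X)=ZX$. By \eqref{eq:key2}, $\varphi_R(X)=-g(X)\omega$ on $\cK$. Hence
\begin{equation}\label{eq:Z}
ZX=\big(g(X)P-g(PX)I\big)\,\omega,\qquad X\in\cK,
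\end{equation}
where $I$ is the $4\times4$ identity matrix.

\emph{Suppose first that $P$ is cyclic.} If $\omega$ were simple, \eqref{eq:key} would give $\xi\wedge P\xi\in\cW_\xi(\kappa)$ for non-zero $\xi\in[\omega]$. As $P$ is not scalar on any plane, $\xi\wedge P\xi\neq0$ on a dense subset of $[\omega]$. Then $[\omega]\subset F(\kappa)$, contrary to assumption. So $\omega$ is an invertible matrix.

We claim that $g$ vanishes on $\cK$. If not, Lemma \ref{lem:ker} shows that a generic $X_0\in\cK$ is invertible and has $g(X_0)\neq0$. Since $P$ is cyclic, \eqref{eq:Z} with $X=X_0$ gives $\rank Z\ge3$. On the other hand, the $X\in\cK$ with $g(X)=g(PX)=0$ form a space of dimension at least $2$, and they satisfy $ZX=0$. This is impossible, because the symmetric matrices with image in a given line form a space of dimension $1$.

Thus $\cK\subset\Sigma_0$. Equation \eqref{eq:Z} with an invertible $X$ gives $Z=0$, and $\dim H_g=9-4=5$.

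\emph{Suppose next that $P$ is not cyclic.} Let $U$ be a complex plane on which $P$ is scalar. Equation \eqref{eq:key} holds for complex $\xi$ and gives $g(\xi)\,\xi\wedge\omega=0$ on $U$. So either $g|_U=0$, or $\omega$ is simple and $U$ is the complexification of $[\omega]$.

If the eigenvalue were not real, $U$ would contain no non-zero real vector. Then $g|_U=0$, and $\operatorname{Re}\colon U\to V$ would be bijective. Taking $x+iy\in U$ with $x$ timelike, the equation $g(x+iy)=0$ would make $x$ and $y$ orthogonal timelike vectors, which is impossible. So the eigenvalue is real. Since $g$ vanishes on no real plane, every real plane on which $P$ is scalar equals $[\omega]$. Hence $[\omega]$ is the only eigenspace of dimension greater than one.

Subtracting a scalar from $P$ changes neither $\varphi_P$ nor $Z$, so we may assume $\ker P=[\omega]$. Then $P\omega=0$, and \eqref{eq:Z} becomes
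\[
ZX=-g(PX)\,\omega,\qquad X\in\cK.
\]
If $Z\neq0$, taking $X$ invertible shows that $\rank Z=2$. By Lemma \ref{lem:ker}, the $X\in\cK$ with $g(PX)=0$ form a space of dimension at least $4$, and they satisfy $ZX=0$. But the symmetric matrices with image in a given plane form a space of dimension $3$. Hence $Z=0$, and $g(PX)=0$ for all $X\in\cK$.

If $P^2=0$, take any $f\in V$ and put $e=Pf$ and $X=ef^T+fe^T$. Then $PX=ee^T$ is symmetric, so $X\in\cK$ and $g(e)=0$. Thus $g$ would vanish on the plane $P(V)$, which is impossible. The minimal polynomial is not $t(t-c)$ with $c\neq0$ either, since $P$ would then have a second eigenspace of dimension two. So it has degree $3$, and $\varphi_P$ has rank $5$ by Lemma \ref{lem:ker}. Finally, $\xi\xi^T\in\cK$ for $\xi\in[\omega]$, so $\cK\not\subset\Sigma_0$. Therefore $H_g=\varphi_P(\Sigma)$ has dimension $5$.

\textbf{Step 3: the quadratic relation.} By Step 2 and Lemma \ref{lem:comm}, there is $(\alpha,\beta,\gamma)\neq0$ with
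\[
\alpha\ip{\varphi_PX}{\varphi_PX}+2\beta\ip{\varphi_PX}{\varphi_RX}+\gamma\ip{\varphi_RX}{\varphi_RX}=0,\qquad X\in\Sigma.
\]
For $X\in\Sigma_0$ we have $\varphi_RX=\kappa\varphi_PX$ by \eqref{eq:key2}. Hence $\Phi$ vanishes on $H_g$.
\end{proof}

We can now describe the media with a single light cone. The skewon-free case is the theorem of Favaro and Bergamin \cite{FB}.

\begin{corollary}\label{cor:single}
Let $\kappa$ be any medium and let $g$ be Lorentzian.
\begin{enumerate}
\item $F(\kappa)=N(g)$ if and only if $\kappa$ is of class $Q$ or $S$, one of $g_\pm$ is a non-zero multiple of $g$, and the other has no real zeros outside $N(g)$.
\item $F(\kappa)=N(g)$, with $\dim\cW_\xi(\kappa)=2$ for all non-zero $\xi\in N(g)$, if and only if $\kappa=\pm\ast_Q+c\Id$ for an invertible $Q$ whose symmetric part is a non-zero multiple of $g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:cone}, Proposition \ref{prop:fresnel} and Lemma \ref{lem:O}(i). For sufficiency in (ii), note that $D_\xi(a,b)=\mp Q(a,\xi)Q(\xi,b)$ has rank one for non-zero $\xi\in N(g)$.
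\end{proof}

\section{Characterisation and representation of all media with a double light cone}

We use two conditions on the Fresnel surface:
\begin{itemize}
\item[(a)] $F(\kappa)$ contains no plane;
\item[(b)] some plane meets $F(\kappa)$ in exactly four lines.
\end{itemize}
Condition (a) is the one in Theorem \ref{thm:Dahl}. Condition (b) says that, for one observer and along one axis, there are four distinct signed phase velocities.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an arbitrary medium at a point of a $4$-manifold. The following are equivalent.
\begin{enumerate}
\item $\kappa$ has a double light cone.
\item $\kappa$ is algebraically decomposable and satisfies \textup{(a)} and \textup{(b)}.
\item $\kappa$ is decomposable and satisfies \textup{(a)} and \textup{(b)}.
\item $\kappa$ has one of the forms
\[
\kappa=\pm\ast_Q+A\otimes B+c\Id,\qquad\qquad\kappa=\sigma_S+A\otimes B
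\]
of Definition \ref{def:classes}, where $\det g_+<0$, $\det g_-<0$, and $g_+,g_-$ are not proportional.
\end{enumerate}
When these hold, the two cones are $N(g_+)$ and $N(g_-)$, and every solution of \eqref{eq:dec} with $(\beta,\gamma)\ne(0,0)$ has $A,B\neq0$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $F(\kappa)=N(g)\cup N(h)$. By Lemma \ref{lem:O}(i), $\cG$ is a non-zero multiple of $gh$, and it is square-free. Neither factor vanishes on a plane, so (a) holds. The planes that contain both a $g$-timelike and an $h$-timelike vector form a non-empty open set. On each of them, $g$ and $h$ both have two real null lines. The restriction of a square-free form to a generic plane is square-free, so (b) holds. By Theorem \ref{thm:cone}, $\kappa$ is algebraically decomposable.

(ii)$\Rightarrow$(iv). By Theorem \ref{thm:factor}, $\kappa$ is of class $Q$ or $S$, so $\cG$ is a non-zero multiple of $g_+g_-$. On the plane in (b), each factor must vanish on exactly two lines, and the four lines are distinct. Hence $g_+$ and $g_-$ are indefinite and not proportional. By (a) they are Lorentzian.

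(iv)$\Rightarrow$(i). This follows from Proposition \ref{prop:fresnel} and Lemma \ref{lem:O}(i).

(ii)$\Rightarrow$(iii). It suffices to show that the right side of \eqref{eq:dec} cannot vanish. Suppose it does. By (a) and Theorem \ref{thm:factor}(ii), $\Delta\neq0$. If $\gamma=0$, then $\kappa=\sigma_S$ for some $S$. If $\gamma\neq0$, then $\kappa$ differs by an axion term from one of the maps in \eqref{eq:sim}. In each case Proposition \ref{prop:fresnel} shows that $\cG$ is a multiple of a square, possibly zero. This contradicts (b).

(iii)$\Rightarrow$(i). Suppose that $\cG$ is irreducible over $\R$. It changes sign by (b), so it divides every polynomial that vanishes on $F(\kappa)$ \cite[Theorem 4.5.1]{BCR}. Let $A,B$ be as in the definition of decomposability. By Lemma \ref{lem:D}, at each $\xi\in F(\kappa)$ we have $\ast_{D_\xi}A=0$ or $\ast_{D_\xi}B=0$. So $\cG$ divides the product of any component of the first vector with any component of the second. Being prime, it divides all components of one of them, say the first. These components have degree $4$, whence
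\[
\ast_{D_\xi}A=\cG(\xi)\,C
\]
for a constant $C\in W$. Where $\cG(\xi)\neq0$, the image of $\ast_{D_\xi}$ is $\xi\wedge V$, so $\xi\wedge C=0$. Thus $C=0$. The kernel of $\ast_{D_\xi}$ is also $\xi\wedge V$ at these points, so the same argument gives $A=0$, a contradiction.

Therefore $\cG$ is reducible. By (a) it has no linear factor, so it is a product of two real quadratic forms. As in (ii)$\Rightarrow$(iv), they are Lorentzian and not proportional.
\end{proof}

The data in equation \eqref{eq:dec} are essentially determined by the medium. This lets us pass from a point to a neighbourhood.

\begin{proposition}\label{prop:unique}
\begin{enumerate}
\item If $\kappa$ has a double light cone, then $(\alpha,\beta,\gamma)$ in \eqref{eq:dec} is unique up to scale. In particular, $\kappa$ belongs to exactly one of the classes $Q$ and $S$.
\item If a smooth medium has a double light cone at all points near $p$, then \eqref{eq:dec} holds near $p$ with smooth $\alpha,\beta,\gamma,A,B$ such that $(\beta,\gamma)$, $A$ and $B$ vanish nowhere.
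\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\cG=gh$ with $g,h$ Lorentzian. Since $\cG$ is square-free, part (ii) of Theorem \ref{thm:cone} applies to $g$. For any solution of \eqref{eq:dec} we have $\ip Ak\ip Bk=0$ in the domain $\cO$. So $A$ or $B$ annihilates $H_g$, and $\Phi$ vanishes on $H_g$.

Suppose that two independent triples have this property. Then $\ip u{\kappa u}$ and $\ip{\kappa u}{\kappa u}$ are multiples of $\ip uu$ on $H_g$. For every simple $u\in H_g$, the form $\kappa u$ is therefore zero, or simple with a plane that shares a line with $[u]$. So $u\in\cW_\xi(\kappa)$ for some $\xi\neq0$. The simple forms in $H_g$ form a semialgebraic set of dimension $4$.

However, the union of the spaces $\cW_\xi(\kappa)$ has dimension at most $3$. Indeed, in projective space $F(\kappa)$ has dimension $2$ and $N(g)\cap N(h)$ has dimension at most $1$. The order of vanishing of $\cG$ gives $\dim\cW_\xi(\kappa)\le2$ on this intersection and $\dim\cW_\xi(\kappa)\le1$ elsewhere. This contradiction proves uniqueness. The two classes are then distinguished by whether $\gamma=0$.

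(ii) Normalise $g$ to lie on the unit sphere in the space of quadratic forms. The multiplication map $(g,h)\mapsto gh$ has injective differential at a coprime pair, so it embeds a neighbourhood of the pair at $p$. By compactness and unique factorisation, the Fresnel polynomials at nearby points have factorisations in this neighbourhood. Hence $g$ can be chosen smoothly.

Consider the linear system $\ast_{D_\xi}A=g(\xi)C(\xi)$, whose unknowns are $A\in W$ and a quadratic map $C\colon V\to W$. It says that $A\perp H_g$, so its solutions form a line at each point. It therefore has a smooth local solution with $A\neq0$. For this $A$, equation \eqref{eq:dec} is a linear system for $(\alpha,\beta,\gamma,B)$, and by (i) its solutions also form a line at each point. Take a smooth non-zero local solution. Then $(\beta,\gamma)\neq(0,0)$, and $B\neq0$ by Theorem \ref{thm:main}.
\end{proof}

Next we recover the two formulas in Theorem \ref{thm:Dahl}, without assuming invertibility.

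\begin{corollary}\label{cor:Dahl}
If $\kappa$ is skewon-free and has a double light cone, then $\kappa=\varepsilon\ast_g+\rho A\otimes A+c\Id$ with $g$ Lorentzian, $\varepsilon=\pm1$ and $\rho,A\neq0$. Moreover, $(\kappa-c\Id)^2=(\det g)\Id+A\otimes B'+B'\otimes A$ for some $B'\neq0$.
\end{corollary}

\begin{proof}
A skewon-free medium of class $S$ differs by an axion term from $\frac12(A\otimes B+B\otimes A)$. Then $\rank D_\xi\le2$ and $\cG=0$. So $\kappa$ is of class $Q$. Write $Q(a,b)=g(a,b+Tb)$, where $g$ is the symmetric part of $Q$ and $T\in\mathfrak{so}(g)$. The equation $\kappa=\overline\kappa$ becomes
\[
2\varepsilon\ast_g\sigma_T=B\otimes A-A\otimes B.
\]
Under $W\cong\mathfrak{so}(g)\cong\mathfrak{sl}_2(\C)$, the map $\sigma_T$ is $\operatorname{ad}T$, which has real rank $4$ unless $T=0$. Hence $T=0$ and $A,B$ are linearly dependent. They are non-zero since the cones are distinct, so $B=\rho A$. Squaring gives the last formula with $B'=\varepsilon\rho\ast_gA+\frac12\rho^2\ip AAA$, and $B'\neq0$ by Theorem \ref{thm:main}.
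\end{proof}

In Corollary \ref{cor:Dahl}, the matrices of the two forms satisfy $g_+^{-1}g_-=\varepsilon I-\rho(g^{-1}\hat A)^2$, where $\hat A$ is the antisymmetric matrix of $(a,b)\mapsto\ip A{a\wedge b}$. The eigenvalues of $g^{-1}\hat A$ come in opposite pairs, so those of $g_+^{-1}g_-$ have even multiplicity. For instance, no skewon-free medium has the two cones $\xi_0^2=|x|^2$ and $2\xi_0^2=|x|^2$. A skewon part removes every restriction of this kind.

\begin{theorem}\label{thm:pairs}
The union of any two distinct light cones is the Fresnel surface of a medium of class $S$, and also of a medium of class $Q$.
\end{theorem}

\begin{proof}
Let the cones be $N(g)$ and $N(h)$. Choose $z\in\C\setminus\R$ such that $q=g+zh$ is non-degenerate. The complex projective quadric $q=0$ is isomorphic to $\C P^1\times\C P^1$. Its real points are the common zeros of $g$ and $h$, and they form a semialgebraic set of dimension at most $1$. Their projection to the first factor is therefore not surjective. So $q$ vanishes on a complex plane $\{l_1=l_2=0\}$ that contains no non-zero real vector.

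Write $q=l_1m_2-l_2m_1$ with complex linear forms $m_1,m_2$. The real-linear map $(l_1,l_2)\colon V\to\C^2$ is bijective, so there is a real $S$ with $l_j(S\xi)=m_j(\xi)$ for $j=1,2$. Write $l_1\wedge l_2=\ip A\cdot+z\ip B\cdot$ with $A,B$ real. Since $q(\xi)=(l_1\wedge l_2)(\xi\wedge S\xi)$, the medium $\kappa=\sigma_S+A\otimes B$ has $g_+=g$ and $g_-=h$.

For small $t$, let $\kappa_t=\kappa(\Id+t\kappa)^{-1}$. The map $\Id+t\kappa$ takes $\cW_\xi(\kappa)$ onto $\cW_\xi(\kappa_t)$, so $F(\kappa_t)=F(\kappa)$. If $\kappa$ has the triple $(\alpha,1,0)$, then substituting $u=v-t\kappa_tv$ in \eqref{eq:Phi} shows that $\kappa_t$ has the triple $(\alpha,\,1-\alpha t,\,\alpha t^2-2t)$. By Theorem \ref{thm:factor}(iii), $\kappa_t$ is of class $Q$ for small $t\neq0$.
\end{proof}

This proof explains the differences between Theorems \ref{thm:Dahl} and \ref{thm:main}. Both classes are needed, and a smooth medium can pass from one to the other. Moreover, the inequality $\lambda>0$ in Theorem \ref{thm:Dahl} means $\beta^2-\alpha\gamma<0$, whereas the media $\kappa_t$ have $\beta^2-\alpha\gamma=1$. So this inequality is no longer necessary when there is a skewon part.

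Neither (a) nor (b) can be omitted from Theorem \ref{thm:main}. Replacing $B$ by $A$ in the medium $\kappa$ above gives a single light cone, and only (b) fails. If instead $S$ is diagonal with distinct eigenvalues, we can arrange $g_+=\xi_0\xi_1$ and $g_-=\xi_2\xi_3$, and only (a) fails.

We end by showing that Theorem \ref{thm:cone} is false if planes are allowed. The same example shows that factorisation of $\cG$ into two quadratic forms does not by itself imply either kind of decomposability.

\begin{example}
Let $(e_i)_{i=0}^3$ be the coordinate basis of $V$, and write $e_{ij}=e_i\wedge e_j$ and $e_{ijl}=e_i\wedge e_j\wedge e_l$. Define $\kappa$ by
\begin{align*}
\kappa e_{01}&=0,&\kappa e_{02}&=\tfrac12e_{12},&\kappa e_{03}&=\tfrac13e_{13},\\
\kappa e_{23}&=-e_{01},&\kappa e_{12}&=-e_{02},&\kappa e_{13}&=-\tfrac12e_{03}.
\end{align*}
Then \eqref{eq:key} holds with $P=\operatorname{diag}(0,1,2,3)$, $R\xi=\xi_1e_0-\xi_0e_1$, $\omega=e_{01}$ and the Lorentzian form $g=\xi_0^2+\xi_1^2-\xi_2\xi_3$. Hence $g$ divides $\cG$. We have $\cG\neq0$, because for $\xi=e_2+e_3$ and $b=b_0e_0+b_1e_1+b_2e_2$,
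\[
\xi\wedge\kappa(\xi\wedge b)=-\tfrac16b_0e_{123}+\tfrac12b_1e_{023}+b_2(e_{012}+e_{013}).
\]
For $A\neq0$, the form $\ip A{\xi\wedge P\xi}$ is non-zero and has no $\xi_0^2$ term, so it is not a multiple of $g$. Since $\cO$ is a domain, $\kappa$ is not decomposable. Any solution of \eqref{eq:dec} must therefore have $\Phi=0$. Evaluating $\Phi$ at $e_{23}$, at $e_{01}+e_{23}$ and at $e_{02}+e_{13}$ gives in turn $\beta=0$, $\alpha=0$ and $\gamma=0$. So $\kappa$ is not algebraically decomposable. Its Fresnel surface contains the plane $[e_{01}]$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{D1} M.~F.~Dahl, \emph{Determination of electromagnetic medium from the Fresnel surface}, arXiv:1103.3118.

\bibitem{D2} M.~F.~Dahl, \emph{Non-dissipative electromagnetic medium with a double light cone}, arXiv:1108.4207.

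\bibitem{D3} M.~F.~Dahl, \emph{Characterisation and representation of non-dissipative electromagnetic medium with a double light cone}, arXiv:1203.6336. Published version: J. Math. Phys. \textbf{54} (2013), 011501. Section numbers refer to the arXiv version.

\bibitem{Dieu} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{FB} A.~Favaro and L.~Bergamin, \emph{The non-birefringent limit of all linear, skewonless media and its unique light-cone structure}, Ann. Phys. (Berlin) \textbf{523} (2011), 383--401; arXiv:1008.2343.

\bibitem{Gant} F.~R.~Gantmacher, \emph{The theory of matrices}, vol.~1, Chelsea, 1959.

\bibitem{HO} F.~W.~Hehl and Y.~N.~Obukhov, \emph{Foundations of classical electrodynamics: charge, flux, and metric}, Birkh\"auser, 2003.

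\bibitem{I1} Y.~Itin, \emph{On light propagation in premetric electrodynamics: the covariant dispersion relation}, J. Phys. A \textbf{42} (2009), 475402.

\bibitem{I2} Y.~Itin, \emph{On skewon modification of light cone structure}, arXiv:1407.6722.

\bibitem{LBF} I.~V.~Lindell, L.~Bergamin and A.~Favaro, \emph{Decomposable medium conditions in four-dimensional representation}, arXiv:1101.5247.

\bibitem{LW} I.~V.~Lindell and K.~H.~Wall\'en, \emph{Generalized Q-media and field decomposition in differential-form approach}, J. Electromagn. Waves Appl. \textbf{18} (2004), 1045--1056.

\bibitem{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II}, Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Ni} W.-T.~Ni, \emph{Spacetime structure and asymmetric metric from the premetric formulation of electromagnetism}, arXiv:1411.0460.

\bibitem{OH} Y.~N.~Obukhov and F.~W.~Hehl, \emph{On possible skewon effects on light propagation}, arXiv:physics/0409155.

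\bibitem{SWW} F.~P.~Schuller, C.~Witte and M.~N.~R.~Wohlfarth, \emph{Causal structure and algebraic classification of non-dissipative linear optical media}, Ann. Physics \textbf{325} (2010), 1853--1883.

\bibitem{TZ} O.~Taussky and H.~Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. \textbf{9} (1959), 893--896.

\end{thebibliography}

\end{document}
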